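# A SHORT PROOF OF PATHWISE UNIQUENESS FOR A DEGENERATE STOCHASTIC DIFFERENTIAL EQUATION

Claude

*Autonomous unpublished manuscript*

Bass, Burdzy and Chen proved that for $\alpha\in(0,1/2)$ the equation
$$dX_t=|X_t|^\alpha\,dW_t$$
has a strong solution that spends zero time at 0, and that it is pathwise unique among solutions with this property. We give a short proof of their theorem. The excursion analysis of the original proof is replaced by one explicit local supermartingale, which is verified by Itô's formula and an algebraic identity.

**1. Introduction.** The purpose of this paper is to give an elementary proof of the main theorem of Bass, Burdzy and Chen [3]. Let $W$ be a standard one-dimensional Brownian motion, and fix $\alpha\in(0,1/2)$ and $x_0\in\mathbb R$. The theorem concerns the equation
$$X_t=x_0+\int_0^t|X_s|^\alpha\,dW_s. \tag{1.1}$$
This is Girsanov's example [6] of an equation without uniqueness in law: a solution that reaches 0 may stay there or move on. One removes this freedom by requiring
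$$\int_0^\infty \mathbf 1_{\{0\}}(X_s)\,ds=0\qquad\text{a.s.} \tag{1.2}$$
Under this requirement the law of $X$ is unique; see Engelbert and Schmidt [5]. The question settled in [3] is whether the path of $W$ determines the path of $X$.

We use the following terminology. Filtrations are always completed by the null sets.

DEFINITION 1.1. (i) A *weak solution* of (1.1)–(1.2) is a pair $(X,W)$ of continuous processes, adapted to some filtration $\{\mathcal F_t\}$, such that $W$ is an $\{\mathcal F_t\}$-Brownian motion and (1.1) and (1.2) hold.

(ii) The solution is *strong* if $X$ is adapted to the filtration generated by $W$.

(iii) *Pathwise uniqueness* holds if $X$ and $X'$ are indistinguishable whenever $(X,W)$ and $(X',W)$ are weak solutions on one probability space with the same $W$. The two solutions may come with different filtrations.

The result to be proved is Theorem 1.2 of [3].

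THEOREM 1.2 (Bass, Burdzy and Chen). *Let $\alpha\in(0,1/2)$ and $x_0\in\mathbb R$. Pathwise uniqueness holds for (1.1)–(1.2), and for every Brownian motion $W$ there is a strong solution of (1.1)–(1.2) driven by $W$.*

The classical criteria do not apply here. That of Yamada and Watanabe [12] needs $\alpha\ge1/2$, and those of Nakao [9] and Le Gall [7] for rougher coefficients need a positive lower bound on the coefficient. Barlow's examples [2] show that uniqueness in law is not enough in general.

More is known on a half-line; see Bass and Chen [4], Theorem 1.3 of [3], Aryasova and Pilipenko [1], and Menoukeu-Pamen, Ouknine and Tangpi [8]. There one has short proofs, based on showing that the maximum of two solutions is a solution. Any local time that the difference of the solutions accumulates while both are at 0 can be absorbed into the reflection term. Equation (1.1) has no such term.

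The only earlier proof of Theorem 1.2 known to us is the one in [3]. It uses $h$-transforms to show that one solution "chases" another that is conditioned to make a large excursion. It then analyzes the excursions of $|X|\vee|Y|$, for two solutions $X$ and $Y$, with the help of a substitute for the strong Markov property. The proof below uses no excursions, $h$-transforms, local times or flows. It does not use uniqueness in law either.

The idea is to multiply $|X-Y|$ by a logarithmic weight that vanishes when $X=Y=0$. With $p=2-2\alpha$, consider
$$|X-Y|\,\log\Big(1+\frac{|X|^p+|Y|^p}{\varepsilon}\Big). \tag{1.3}$$
After a slight smoothing of the first factor, the drift of (1.3) is at most $1/2$ plus a fixed multiple of the drift of $(\varepsilon+|X|^p+|Y|^p)^{1/p}$. The latter process remains bounded as $\varepsilon\downarrow0$, whereas (1.3) tends to infinity unless $X=Y$.

Several ingredients are borrowed. Smoothing $|X-Y|$ goes back to [12]. Test functions that suppress a singular point appear in [1], and logarithmic cutoffs are a standard tool of potential theory. The power $|X|^{1-\alpha}$ is also used in [3]. Lemma 2.2 is the known relation between (1.1) and squared Bessel processes; see, for example, [11]. What appears to be new is the comparison of drifts just described.

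Section 2 contains two short lemmas. Section 3 proves uniqueness for solutions sharing a filtration, which is the heart of the matter. Section 4 deduces Theorem 1.2 by classical arguments.

**2. Preliminaries.** Throughout the paper,
$$p=2-2\alpha\in(1,2),\qquad \phi(x)=\operatorname{sgn}(x)|x|^{1-\alpha}.$$
Thus $\phi(x)^2=|x|^p$ and $|x|^\alpha\phi(x)=x$.

LEMMA 2.1. *Let $x,y\in\mathbb R$ and $a=|x|^\alpha-|y|^\alpha$. Then*
$$(x-y)\,a\,\big(\phi(x)+\phi(y)\big)\le(x-y)^2 \tag{2.1}$$
*and*
$$a^2\big(|x|^p+|y|^p\big)\le(x-y)^2. \tag{2.2}$$

PROOF. The function $\psi(x)=\operatorname{sgn}(x)|x|^{1-2\alpha}$ is increasing because $\alpha<1/2$. Since $\phi(x)=|x|^\alpha\psi(x)$, expanding the product gives
$$a\,\big(\phi(x)+\phi(y)\big)=x-y-|xy|^\alpha\big(\psi(x)-\psi(y)\big). \tag{2.3}$$
Multiplying by $x-y$ yields (2.1). For (2.2) we may assume $|x|\ge|y|$. Then (2.3), applied to $|x|$ and $|y|$, gives
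$$0\le a\big(|x|^{1-\alpha}+|y|^{1-\alpha}\big)\le|x|-|y|\le|x-y|,$$
and (2.2) follows on squaring. $\square$

LEMMA 2.2. *If $(X,W)$ is a weak solution of (1.1)–(1.2), then*
$$d|X_t|^p=p\,\phi(X_t)\,dW_t+\tfrac12p(p-1)\,dt.$$

PROOF. For $\eta>0$ let $f(x)=(x^2+\eta)^{p/2}$ and $r(x)=x^2/(x^2+\eta)$. Itô's formula gives
$$df(X_t)=p\,\phi(X_t)\,r(X_t)^\alpha\,dW_t+\tfrac12p\,r(X_t)^\alpha\big(1-2\alpha r(X_t)\big)\,dt.$$
We have $0\le r\le1$. By (1.2), almost surely $r(X_t)\to1$ for almost every $t$ as $\eta\downarrow0$. Since $1-2\alpha=p-1$, the lemma follows from dominated convergence for ordinary and stochastic integrals. $\square$

**3. The logarithmic estimate.** We now compare two solutions.

PROPOSITION 3.1. *Let $(X,W)$ and $(Y,W)$ be weak solutions of (1.1)–(1.2) with respect to the same filtration. Then $X$ and $Y$ are indistinguishable.*

PROOF. Fix $\varepsilon\in(0,1)$. Omitting the time index, set
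$$U=\phi(X),\qquad V=\phi(Y),\qquad A=|X|^\alpha-|Y|^\alpha,$$
$$S=\varepsilon+U^2+V^2,\qquad H=\log(S/\varepsilon),\qquad Z=\sqrt{\varepsilon^2+(X-Y)^2},$$
and
$$D=2S-(U+V)^2=2\varepsilon+(U-V)^2\ge0.$$
Since $\log(1+u)\le u$, we have
$$0\le\varepsilon H\le|X|^p+|Y|^p. \tag{3.1}$$

*Step* 1. We compute three differentials. By Lemma 2.2,
$$dS=p(U+V)\,dW+p(p-1)\,dt,\qquad d\langle S\rangle=p^2(2S-D)\,dt.$$
Also $d(X-Y)=A\,dW$. As $S\ge\varepsilon$, Itô's formula applies and gives
$$d(S^{1/p})=S^{1/p-1}(U+V)\,dW+\frac{p-1}{2}\,S^{1/p-2}D\,dt, \tag{3.2}$$
$$dH=\frac{p(U+V)}{S}\,dW+\Big(\frac{p^2D}{2S^2}-\frac pS\Big)\,dt, \tag{3.3}$$
$$dZ=\frac{(X-Y)A}{Z}\,dW+\frac{\varepsilon^2A^2}{2Z^3}\,dt. \tag{3.4}$$

*Step* 2. Let $K=3p^2/(p-1)$. We claim that
$$G_t=Z_tH_t-KS_t^{1/p}-t/2$$
has nonpositive drift. By (3.3), (3.4) and the product rule, the coefficient of $dt$ in $d(ZH)$ is
$$\frac{\varepsilon^2A^2H}{2Z^3}\;+\;\frac{p}{SZ}\Big((X-Y)A(U+V)-Z^2\Big)\;+\;\frac{p^2ZD}{2S^2}. \tag{3.5}$$

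By (3.1) and (2.2), $\varepsilon A^2H\le(X-Y)^2\le Z^2$. Since $\varepsilon\le Z$, the first term of (3.5) is at most $1/2$.

The second term is nonpositive by (2.1).

Each of $\varepsilon^p$, $|X|^p$ and $|Y|^p$ is at most $S$, so $Z\le\varepsilon+|X|+|Y|\le3S^{1/p}$. Since $D\ge0$, the third term is at most $\frac32p^2S^{1/p-2}D$. This is exactly $K$ times the coefficient of $dt$ in (3.2), and the claim follows.

*Step* 3. Fix $t\ge0$ and $n>|x_0|$, and let
$$T=t\wedge\inf\{s\ge0:|X_s|\vee|Y_s|\ge n\}.$$
The coefficient of $dW$ in $dG$ is bounded on $[0,T]$ by a deterministic constant. Hence Step 2 and (3.1) give
$$\mathbb E\,G_T\le G_0\le Z_0H_0=\varepsilon H_0\le2|x_0|^p.$$
Since $Z\ge|X-Y|$, $H\ge 0$ and $S_T\le1+2n^p$, we obtain
$$\mathbb E\Big[|X_T-Y_T|\log\Big(1+\frac{|X_T|^p+|Y_T|^p}{\varepsilon}\Big)\Big]\le2|x_0|^p+K(1+2n^p)^{1/p}+\frac t2 .$$
Neither $T$ nor the right-hand side depends on $\varepsilon$. On the event $\{X_T\ne Y_T\}$, the quantity inside the expectation increases to infinity as $\varepsilon\downarrow0$. By monotone convergence this event has probability zero. Letting $n\to\infty$ shows that $X_t=Y_t$ a.s., and path continuity finishes the proof. $\square$

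REMARK 3.2. Condition (1.2) enters only through Lemma 2.2, where it determines the drift of $S$. Time spent at 0 by either solution would add a negative term to the drift in (3.2), and the last comparison in Step 2 would break down. This is why the argument does not apply to the solution $Y\equiv0$ of (1.1) with $x_0=0$.

**4. Pathwise uniqueness.** It remains to construct a weak solution and to run the argument of Yamada and Watanabe [12]. Both steps are classical. We include them to make clear that condition (1.2) and the use of different filtrations cause no difficulty.

We need the following facts about time changes ([10], Chapter V, Section 1). Let $N$ be a continuous $\{\mathcal G_u\}$-local martingale with $N_0=0$. Suppose that $\langle N\rangle$ is strictly increasing and tends to infinity, and let $\gamma$ be its inverse. Then $W_t=N_{\gamma_t}$ is a $\{\mathcal G_{\gamma_t}\}$-Brownian motion, and for every continuous adapted process $J$,
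$$\int_0^{\gamma_t}J_u\,dN_u=\int_0^tJ_{\gamma_s}\,dW_s. \tag{4.1}$$

LEMMA 4.1 (see [5, 6]). *There exists a weak solution of (1.1)–(1.2).*

PROOF. Let $B$ be a Brownian motion started at $x_0$. Put $g(y)=|y|^{-\alpha}$ for $y\ne0$ and $g(0)=0$. The bound
$$\mathbb E\,g(B_u)^2\le1+(2\pi u)^{-1/2}\int_{-1}^1|y|^{-2\alpha}\,dy$$
is locally integrable in $u\geq 0$, so $N_u=\int_0^ug(B_v)\,dB_v$ is a continuous martingale. The process $B$ spends zero time at 0 and infinite time in $[-1,1]$. Therefore $\langle N\rangle$ is strictly increasing and tends to infinity, and
$$B_u=x_0+\int_0^u|B_v|^\alpha\,dN_v.$$
By (4.1), $X_t=B_{\gamma_t}$ and $W_t=N_{\gamma_t}$ satisfy (1.1). Finally,
$$\int_0^\infty\mathbf 1_{\{0\}}(X_t)\,dt=\int_0^\infty\mathbf 1_{\{0\}}(B_u)\,g(B_u)^2\,du=0.\qquad\square$$

PROOF OF THEOREM 1.2. Let $C$ be the space of continuous real functions on $[0,\infty)$, let $\{\mathcal B_t\}$ be its coordinate filtration, and let $\mu$ be Wiener measure. The integral in (1.1) is a limit in probability of Riemann sums. So, for a continuous adapted $X$ and a Brownian motion $W$ of the same filtration, the validity of (1.1)–(1.2) depends only on the joint law of $(X,W)$.

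*Part* 1 (*Coupling*). Let $(X,W)$ and $(X',W')$ be weak solutions of (1.1)–(1.2), possibly on different spaces. Let $Q(w,\cdot)$ be a regular conditional law of $X$ given $W=w$, and define $Q'$ in the same way from $(X',W')$. The increments of $W$ after time $t$ are independent of $(X_s,W_s)_{s\le t}$. Hence, for $\Gamma\in\mathcal B_t$,
$$Q(W,\Gamma)=\mathbb P(X\in\Gamma\mid W_s,\ s\le t)\qquad\text{a.s.} \tag{4.2}$$
Thus $Q(\cdot,\Gamma)$ agrees $\mu$-a.e. with a $\mathcal B_t$-measurable function. The same holds for $Q'$.

On $C^3$ define
$$\mathbb P^*(dw,d\xi,d\xi')=\mu(dw)\,Q(w,d\xi)\,Q'(w,d\xi').$$
Let $\Gamma_0,\Gamma,\Gamma'\in\mathcal B_t$, and let $h(w)$ be a bounded measurable function of the increments of $w$ after time $t$. By (4.2),
$$\begin{aligned}
\mathbb E^*[h(w);\,\Gamma_0\times\Gamma\times\Gamma']&=\int_{\Gamma_0}h(w)\,Q(w,\Gamma)\,Q'(w,\Gamma')\,\mu(dw)\\
&=\mathbb P^*(\Gamma_0\times\Gamma\times\Gamma')\int h\,d\mu .
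\end{aligned}$$
So $w$ is a Brownian motion for the filtration generated by all three coordinates, and hence for its usual augmentation. The pairs $(\xi,w)$ and $(\xi',w)$ have the laws of $(X,W)$ and $(X',W')$. They are therefore weak solutions with a common filtration, and Proposition 3.1 gives $\xi=\xi'$, $\mathbb P^*$-a.s.

A product of two probability measures on $C$ is concentrated on the diagonal only if both are the same point mass. Consequently there is a measurable map $F:C\to C$ with $Q(w,\cdot)=Q'(w,\cdot)=\delta_{F(w)}$ for $\mu$-a.e. $w$. That is,
$$X=F(W)\quad\text{and}\quad X'=F(W')\qquad\text{a.s.} \tag{4.3}$$

*Part* 2 (*Pathwise uniqueness*). If the two solutions are defined on the same space and $W=W'$, then (4.3) gives $X=X'$ a.s., whatever their filtrations are.

*Part* 3 (*Strong existence*). Apply Part 1 with both solutions equal to the solution $(X,W)$ of Lemma 4.1, and let $\widetilde W$ be any Brownian motion. For $\Gamma\in\mathcal B_t$ we have $\mathbf 1_\Gamma(F(w))=Q(w,\Gamma)$ for $\mu$-a.e. $w$. By (4.2), $F(\widetilde W)$ is therefore adapted to the completed filtration of $\widetilde W$. The pair $(F(\widetilde W),\widetilde W)$ has the same law as $(X,W)$, so it satisfies (1.1)–(1.2). It is the required strong solution. $\square$
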